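\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Vanishing of genera: a short proof]{A short proof of the vanishing of genera
under almost nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ge and Han proved that almost nonnegative Ricci curvature and an infinite
fundamental group force the Todd genus of a K\"ahler manifold, and the
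$\widehat A$-genus of a spin manifold, to be zero. We give a short proof based on the
maximum principle for the heat equation and Atiyah's $L^2$-index theorem. It needs no
structure theory of the fundamental group, no Sobolev inequality and no Moser
iteration, and it gives explicit constants. We also deduce their theorem on the
elliptic and Witten genera directly from Chern--Weil theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bochner's method shows that the index of a Dirac operator is zero when the curvature
term in its Weitzenb\"ock formula is positive. Chen, Ge and Han \cite{CGH} found that,
for certain operators, positivity can be replaced by almost nonnegative Ricci curvature
together with an infinite fundamental group. The purpose of this note is to give a
simpler proof of their theorems. All manifolds are connected and without boundary, and
we follow the numbering of the arXiv version of \cite{CGH}. Their first result concerns
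the Todd genus.

\begin{thm}[\cite{CGH}]\label{todd}
Suppose that a compact complex manifold $M$ carries a sequence of K\"ahler metrics with
almost nonnegative Ricci curvature, and that $\pi_1(M)$ is infinite. Then its Todd genus
$\sum_p(-1)^p\dim H^{0,p}(M)$ is zero.
\end{thm}

Here metrics $g_1,g_2,\dots$ have \emph{almost nonnegative Ricci curvature} if
\[
\Ric(g_i)\ge -1,\qquad \diam(g_i)\le 1/i\qquad\text{for every } i.
\]
Complex projective space shows that the hypothesis on $\pi_1(M)$ cannot be dropped.

Three earlier results form the background to Theorem \ref{todd}.
\begin{itemize}
\item Under almost nonnegative \emph{sectional} curvature, an infinite fundamental group
forces the Euler number to be zero (Fukaya and Yamaguchi \cite{FY}).
\item Under almost nonnegative Ricci curvature, the $\widehat A$-genus of a spin manifold
is bounded in terms of the dimension (Gromov and Gallot; see \cite{Ber,Lott}).
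\item Under almost nonnegative Ricci curvature, the fundamental group is virtually
nilpotent (Kapovitch and Wilking \cite{KW}).
\end{itemize}

The second theorem of Chen, Ge and Han improves the bound on the $\widehat A$-genus to a
vanishing statement.

\begin{thm}[\cite{CGH}]\label{spin}
Suppose that a compact spin manifold $M$ of dimension $4m$ carries a sequence of metrics
with almost nonnegative Ricci curvature, and that $\pi_1(M)$ is infinite. Then
$\widehat A(M)=0$.
\end{thm}

Our proof shows that one metric with $\Ric\ge-1$ is enough, provided that
\begin{equation}\label{gap}
\diam<\frac{1}{40\cdot 2^{n}\sqrt n}\ \text{ in Theorem \ref{todd}},\qquad
\diam<\frac{1}{40\cdot 4^{m}\sqrt m}\ \text{ in Theorem \ref{spin}},
\end{equation}
where $n=\dim_{\mathbb C}M$.

\begin{exm}
The spin manifold $K3\,\sharp\,(S^1\times S^3)$ has fundamental group $\mathbb Z$ and
$\widehat A$-genus $2$. So every metric on it with $\Ric\ge-1$ has diameter at least
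$1/160$.
\end{exm}

The third theorem of \cite{CGH} treats the elliptic genera of spin manifolds and the
Witten genus of string manifolds, assuming an infinite fundamental group and an integral
bound on the curvature tensor $R$. It is contained in the following statement, which
assumes neither a spin structure nor anything about $\pi_1(M)$.

\begin{thm}\label{string}
Let $M$ be a compact oriented manifold of dimension $4m$, and let $g_i$ be metrics on $M$
with almost nonnegative Ricci curvature and volumes $V_i$. Suppose that, for some
$p\ge 2m$ and $\Lambda>0$,
\[
\frac1{V_i}\int_M|R_{g_i}|^p\,dV_i\le\Lambda\qquad\text{for every } i.
\]
Then all Pontryagin numbers of $M$ are zero. Hence so are its signature, its elliptic
genera and its Witten genus.
\end{thm}

The proof in \cite{CGH} works on finite covers. To know that there are finite covers of
large degree, it uses the Kapovitch--Wilking theorem, which rests on Cheeger--Colding
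theory, and then group-theoretic results of Hirsch and Hall. It controls the diameters
of these covers by a lemma of Ivanov. It then bounds their indices by the method of
\cite{Ber}, which uses a Sobolev inequality and Moser iteration.

We work on the universal cover instead, so all we need to know about $\pi_1(M)$ is that
this cover is noncompact. When $M$ has small diameter, a ball of fixed radius in the cover
has many times the volume of $M$. The heat equation shows that an $L^2$ harmonic section
spreads its mass over such a ball, so its values are small. By Atiyah's theorem
\cite{At}, the index is then an integer of absolute value less than $1$. We prove the two
estimates in full. Atiyah's theorem, which involves no curvature hypothesis, takes the
place of the multiplicativity of the index under finite covers.

The individual tools are classical. The strategy of bounding an index and then passing
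to a large cover is that of \cite{CGH}. Combining Atiyah's theorem with a Bochner formula
is a familiar way to study fundamental groups; see \cite{Bei} for a recent instance. Cai
\cite{Cai} speaks of $L^2$-indices in a variant of the theorems above, but refers for the
argument to \cite{CGH}. Lemma \ref{mean} is a mean value inequality of Li--Schoen type
\cite{LS}, and dimension-free forms of it also follow from Wang's Harnack inequality
\cite{Wang}. The gradient bound in its proof is Bernstein's, known in semigroup form as
the reverse Poincar\'e inequality \cite[\S4.7]{BGL}. The passage from a pointwise bound to
a dimension bound in Lemma \ref{index} goes back to Li \cite{Li}.

\section{Proof of Theorems \ref{todd}, \ref{spin} and \ref{string}}

We begin with Theorem \ref{todd}. Let $n=\dim_{\mathbb C}M$. The Todd genus is the index of
\[
D=\sqrt2\,(\bar\partial+\bar\partial^*)\quad\text{from}\quad
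E^+=\Lambda^{0,\mathrm{even}}\quad\text{to}\quad E^-=\Lambda^{0,\mathrm{odd}}.
\]
For a K\"ahler metric, $D^2=\nabla^*\nabla+\cR$, where each eigenvalue of $\cR$ on
$(0,p)$-forms is a sum of $p$ eigenvalues of $\Ric$ (see Appendix \ref{app}). So the
rescaled metric $g=ng_i$ satisfies
\begin{equation}\label{hyp}
\Ric\ge-1,\qquad D^2=\nabla^*\nabla+\cR,\qquad \cR\ge-1 .
\end{equation}

The next three lemmas use nothing else about $D$. In them, $(M,g)$ is any compact
Riemannian manifold with infinite fundamental group, and $E^\pm$ are Hermitian bundles of
rank $r$ with metric connections. The operator $D$ is a formally self-adjoint first order
elliptic operator on $E^+\oplus E^-$ that interchanges the summands and satisfies
\eqref{hyp}. We write $\ind D$ for its index from $E^+$ to $E^-$. We lift everything to the
universal cover $X$ of $M$ without changing notation, and $B(x,\delta)$ denotes an open ball
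in $X$.

The first lemma is the only place where we use that $\pi_1(M)$ is infinite.

\begin{lem}\label{volume}
If $N$ is a positive integer and $\diam M<\frac1{16N}$, then
\[
\vol B(x,\tfrac18)\ge N\vol M\qquad\text{for every }x\in X.
\]
\end{lem}

\begin{proof}
Put $\delta=\frac1{16N}$. Since $X$ is complete and noncompact, there is a unit speed ray
$c$ starting at $x$. The balls $B\big(c((2k-1)\delta),\delta\big)$, $k=1,\dots,N$, are
disjoint and lie in $B(x,\frac18)$. Each projects onto $M$, because $\delta>\diam M$, so
each has volume at least $\vol M$.
\end{proof}

Write $\Delta=\operatorname{div}\nabla$. The second lemma uses two standard facts about the
heat equation on a cover of a compact manifold; see \cite{Dod} and Appendix \ref{app}.
\begin{itemize}
\item[(a)] Let $u\ge0$ be smooth and integrable, with $u$ and all its derivatives bounded.
Then $v=e^{t\Delta}u$ is a smooth solution of $\partial_tv=\Delta v$ on $X\times[0,T]$ with
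initial value $u$. Both $v$ and $\nabla v$ are bounded, $v\ge0$, and
$\int_Xv(\cdot,t)\le\int_Xu$.
\item[(b)] (Maximum principle.) A bounded smooth function $w$ on $X\times[0,T]$ with
$(\partial_t-\Delta)w\le0$ satisfies $w\le\sup_Xw(\cdot,0)$.
\end{itemize}

\begin{lem}\label{mean}
If $s$ is an $L^2$ section over $X$ with $Ds=0$, then there is $x\in X$ with
\[
\sup_X|s|^2\le\frac{4}{\vol B(x,\frac18)}\int_X|s|^2 .
\]
\end{lem}

\begin{proof}
Local elliptic estimates are uniform on $X$, because $M$ is compact. So $s$ is smooth, and
$s$ and all its derivatives are bounded. Put $u=|s|^2$, $A=\sup u$ and $v=e^{t\Delta}u$
for $0\le t\le\frac14$. By \eqref{hyp},
\[
\Delta u=2|\nabla s|^2+2\langle\cR s,s\rangle\ge-2u .
\]
Thus $(\partial_t-\Delta)(e^{-2t}u-v)\le0$, and (b) gives
\begin{equation}\label{lower}
v\ge e^{-2t}u .
\end{equation}
By Bochner's formula and $\Ric\ge-1$,
\begin{align*}
(\partial_t-\Delta)\big(t|\nabla v|^2+v^2\big)
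&=-|\nabla v|^2-2t|\nabla^2v|^2-2t\Ric(\nabla v,\nabla v)\\
&\le(2t-1)|\nabla v|^2\le0,
\end{align*}
and (b) gives
\begin{equation}\label{grad}
t|\nabla v|^2\le A^2 .
\end{equation}

Now take $t=\frac14$. As $e^{-1/2}>\frac12$, \eqref{lower} provides a point $x$ where
$v\ge A/2$. By \eqref{grad} we have $|\nabla v|\le2A$, so $v\ge A/4$ on $B(x,\frac18)$.
Therefore
\[
\frac A4\vol B(x,\tfrac18)\le\int_Xv(\cdot,\tfrac14)\le\int_Xu .\qedhere
\]
\end{proof}

Let $H^\pm$ be the Hilbert space of $L^2$ sections of $E^\pm$ over $X$ with $Ds=0$, and let
$(s_j^\pm)$ be an orthonormal basis of it. Atiyah's $L^2$-index theorem \cite{At} states
that the functions $\rho^\pm=\sum_j|s_j^\pm|^2$ descend to smooth functions on $M$, and that
\begin{equation}\label{atiyah}
\ind D=\int_M\rho^+-\int_M\rho^- .
\end{equation}

\begin{lem}\label{index}
If $\diam M<\frac1{80r}$, then $\ind D=0$.
\end{lem}

\begin{proof}
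Let $N=5r$, and let $e\in E^\pm_y$ be a unit vector at a point $y\in X$. The sum
$\sum_j|\langle s^\pm_j(y),e\rangle|^2$ is the squared norm of the functional
$s\mapsto\langle s(y),e\rangle$ on $H^\pm$. By Lemmas \ref{volume} and \ref{mean}, it is at
most $4/(N\vol M)$. Summing over an orthonormal basis of $E^\pm_y$ gives
\[
0\le\rho^\pm\le\frac{4r}{N\vol M}=\frac4{5\vol M}.
\]
So both integrals in \eqref{atiyah} lie in $[0,\frac45]$. Their difference is an integer,
and must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{todd}]
The metric $ng_i$ satisfies \eqref{hyp} with $r=2^{n-1}$, and its diameter is
$\sqrt n\,\diam(g_i)$. Lemma \ref{index} applies as soon as $g_i$ satisfies the first bound
in \eqref{gap}, which it does for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Let $D$ be the spin Dirac operator of the metric $mg_i$. Then $r=2^{2m-1}$,
$\ind D=\widehat A(M)$ by the Atiyah--Singer theorem, and $\cR=\scal/4$ by Lichnerowicz's
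formula \cite{LM}. This metric has $\Ric\ge-1/m$, hence $\scal\ge-4$, so \eqref{hyp} holds.
Lemma \ref{index} applies as soon as $g_i$ satisfies the second bound in \eqref{gap}.
\end{proof}

The remaining theorem needs only the classical bound for characteristic numbers by
curvature integrals.

\begin{proof}[Proof of Theorem \ref{string}]
By Chern--Weil theory, a Pontryagin number $P$ of $M$ is the integral of a universal
homogeneous polynomial of degree $2m$ in the curvature tensor. H\"older's inequality gives
\[
|P|\le C(m)\int_M|R_{g_i}|^{2m}\,dV_i\le C(m)\,\Lambda^{2m/p}\,V_i .
\]
By Bishop's comparison theorem, $V_i$ is at most the volume of a ball of radius $1/i$ in the
hyperbolic space with $\Ric=-1$. So $V_i\to0$, and $P=0$. The signature, and each
coefficient in the $q$-expansions of the elliptic genera and the Witten genus, is a linear
combination of Pontryagin numbers \cite{HBJ}.
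\end{proof}

\section{A vanishing theorem for the Euler number}

Lemma \ref{index} also gives the theorem of \cite[Section 3]{CGH} on curvature operators.
The results of that section on Alexandrov spaces are a separate matter, and we do not treat
them.

\begin{thm}[\cite{CGH}]
Suppose that a compact manifold $M$ carries a sequence of metrics $g_i$ with almost
nonnegative Ricci curvature, whose curvature operators are all bounded below by one constant
$-C<0$. If $\pi_1(M)$ is infinite, then $\chi(M)=0$.
\end{thm}

\begin{proof}
Let $k=\dim M$, and take $D=d+d^*$ from even to odd forms, so that $\ind D=\chi(M)$. The
Gallot--Meyer estimate \cite{GM} gives $\cR\ge-p(k-p)C$ on $p$-forms. Hence the metrics
$(1+k^2C)g_i$ satisfy \eqref{hyp}. Their diameters tend to zero, so Lemma \ref{index}
applies.
\end{proof}

\begin{rem}
Anderson \cite{And} constructed manifolds with almost nonnegative Ricci curvature, infinite
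fundamental group and nonzero Euler number. So the lower bound on $\cR$ cannot be removed
from Lemma \ref{index}.
\end{rem}

\appendix
\section{Basic facts on the Weitzenb\"ock term and the heat equation}\label{app}

For convenience, we recall why the standard facts used in Section 2 hold.

\subsection*{The Weitzenb\"ock term}
On a K\"ahler manifold, $2(\bar\partial+\bar\partial^*)^2$ is the Hodge Laplacian. The
Weitzenb\"ock term of the Hodge Laplacian has two parts. The first is $\Ric$, extended to
forms as a derivation. The second contracts two arguments of the form with the last two
arguments of the curvature tensor. On a $(0,p)$-form the second part is zero, since a
K\"ahler curvature tensor satisfies $R(\cdot,\cdot,\bar Z,\bar W)=0$ for vectors
$\bar Z,\bar W$ of type $(0,1)$. In a unitary coframe $(\theta^j)$ that diagonalizes $\Ric$,
with eigenvalues $\lambda_j$, we therefore have
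\[
\cR(\bar\theta^{j_1}\wedge\dots\wedge\bar\theta^{j_p})
=(\lambda_{j_1}+\dots+\lambda_{j_p})\,\bar\theta^{j_1}\wedge\dots\wedge\bar\theta^{j_p}.
\]

\subsection*{The heat equation}
The heat kernel of $X$ is positive, symmetric and of mass at most $1$, and local parabolic
estimates are uniform on $X$ because $M$ is compact. This gives (a).

For (b), fix $o\in X$ and a smooth compactly supported function $\eta\ge0$ whose translates
under the deck group sum to $1$. Put
\[
\varphi(x)=\sum_\gamma d(o,\gamma o)\,\eta(\gamma^{-1}x)\ge0 .
\]
Near any point $x$, a bounded number of terms are nonzero, and their coefficients differ
from $d(o,x)$ by a bounded amount. Since the translates of $\Delta\eta$ sum to $0$, it follows
that $\Delta\varphi\le C$ for some $C>0$. Also $\varphi-d(o,\cdot)$ is bounded, so $\varphi$
is proper. For $\varepsilon>0$, the function
$w_\varepsilon=w-\varepsilon(\varphi+(C+1)t)$ therefore attains its maximum on
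$X\times[0,T]$. As $(\partial_t-\Delta)w_\varepsilon<0$, it does so at $t=0$. Hence
$w_\varepsilon\le\sup_Xw(\cdot,0)$, and we let $\varepsilon\to0$.

\end{document}
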